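\documentclass[conference]{IEEEtran}
\usepackage{proof,amsmath,amssymb,stmaryrd}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{pf}{\noindent\emph{Proof.}~}{\hfill$\Box$\smallskip}

\newcommand{\B}{\ensuremath{\mathbf{B}}}
\newcommand{\F}{\ensuremath{\mathbf{F}}}
\newcommand{\Fs}{\ensuremath{\mathbf{F}^{*}}}
\newcommand{\Fz}{\ensuremath{\mathbf{F}_0}}
\newcommand{\Fo}{\ensuremath{\mathbf{F}_1}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\debt}[1]{\overline{#1}}
\newcommand{\foc}[1]{{\Downarrow_{#1}}\,}
\newcommand{\lft}[1]{\lfloor #1\rfloor}
\newcommand{\rght}[1]{\lceil #1\rceil}
\newcommand{\decide}{\textsl{decide}}
\newcommand{\release}{\textsl{release}}
\newcommand{\init}{\textsl{init}}
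\newcommand{\initL}{\textsl{initL}}
\newcommand{\initR}{\textsl{initR}}
\newcommand{\iou}{\textsl{iou}}
\newcommand{\debit}{\textsl{debit}}

\begin{document}
\title{A complete and minimal two-phase system\\ for proof search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller's Proof Search Framework (PSF) has a basic system \B{} and a
two-phase system \F, and its main result says that they prove the same
sequents. We show that this can fail when atoms have positive bias, even
for modus ponens in the PSF specification of intuitionistic logic. We
then give a two-phase system \Fs{} that is complete for every bias
assignment and every set of rules, quantifiers included. A \B-proof that
decides on $n$ rules yields an \Fs-proof with at most $n$ decisions on any
branch, and the resulting bound on proof size is attained exactly. No form
of left phase can be removed from \Fs. We also determine the shapes of
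rules for which \F{} is complete, and show that the same question for
individual finite rule sets is $\Pi^0_2$-complete.
\end{abstract}

\section{Introduction}

A proof system meant for search has to discard proofs, since each
discarded proof is a path that need not be explored. It must also keep at
least one proof of every provable sequent. Andreoli's
focusing~\cite{andreoli} meets both demands for linear logic, and it
leaves the user free to assign a polarity to each atom.

Miller's PSF~\cite{miller} brings this discipline to a small language of
rewrite rules. Its atoms are linear or classical, and positive or
negative. The basic system \B{} defines provability, and the two-phase
system \F{} turns rewrite rules into synthetic inference rules. The two
are linked by Proposition~8 of~\cite{miller}, which asserts, for the
quantifier-free language, that a sequent $\vdash\Delta$ is provable in
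\B{} exactly when it is provable in \F.

That assertion is false in general, because \F{} discards too many proofs.
This paper determines how many may be discarded. We define a system \Fs{}
and prove the following.
\begin{enumerate}
\item \Fs{} is equivalent to \B{} with no condition on biases, rules or
  quantifiers, and with a linear bound on the depth of proofs
  (Theorem~\ref{thm:main}).
\item This bound, and the size bound that follows from it, are exact
  (Proposition~\ref{prop:size}).
\item Forbidding any one pattern of left phase makes \Fs{} incomplete
  (Theorem~\ref{thm:minimal}).
\item \F{} is complete for \emph{tame} rules, and for no larger class of
  rule shapes (Theorem~\ref{thm:tame}). No decidable condition on rule
  sets describes its completeness exactly (Theorem~\ref{thm:pi2}).
\end{enumerate}
The proofs do not depend on the metatheory in~\cite{miller}.

\section{The repair motivated}
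\label{sec:motivated}

Read from the root of a proof upwards, the rule $R\mapsto E$ consumes
what $R$ matches and produces $E$. When $E$ is a positive atom $A$, the
system \F{} does not let $A$ enter the state of the search. The atom must
at once cancel a debt $\debt A$ left by an earlier rule that needed it. We
say that $A$ is \emph{held}. Holding postpones a rule until its product
is wanted, and there are two obstacles to doing so.

\paragraph{Guards}
The left argument of $\Mapsto$ is proved from classical atoms alone, so no
debt can reach it. A positive atom produced there has nothing to cancel.
If $a$ is positive, then the rules $(\One\mapsto a)\Mapsto\Zero$ and $a$
prove the empty sequent in \B. In \F{} the first rule is unusable and
the second only creates debts.

\paragraph{Linear resources behind a classical atom}
Let $s$ be classical and positive, and let $c$ be linear and negative. The
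rules $c\mapsto s$ and $s$ prove $\vdash c$ in \B, by rewriting $c$ to $s$
and then matching $s$. In \F{} the first rule needs the debt $\debt s$.
The second rule can create that debt only when no linear atom is present.
So neither rule applies.

The system \Fs{} releases a positive atom in these two situations and
holds it in all others. A \emph{mode}, with three possible values, tells
the situations apart.

\section{The basic inference system \B}

\begin{figure*}
\textsc{Right rules}
\[
\infer{\Gamma\vdash\Zero,\Delta}{}\qquad
\infer{\Gamma\vdash E_1+E_2,\Delta}
      {\Gamma\vdash E_1,\Delta & \Gamma\vdash E_2,\Delta}\qquad
\infer{\Gamma\vdash\One,\Delta}{\Gamma\vdash\Delta}\qquad
\infer{\Gamma\vdash E_1\times E_2,\Delta}{\Gamma\vdash E_1,E_2,\Delta}\qquad
\infer{\Gamma\vdash\Q x.E,\Delta}{\Gamma\vdash E,\Delta}
\]
\textsc{Left rules}
\[
\infer{\One\vdash{}}{}\qquad
\infer{\Gamma,R_1+R_2\vdash\Delta}{\Gamma,R_i\vdash\Delta}\qquad
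\infer{\Gamma,\Q x.R\vdash\Delta}{\Gamma,R[t/x]\vdash\Delta}\qquad
\infer{\Gamma_1,\Gamma_2,R_1\times R_2\vdash\Delta_1,\Delta_2}
      {\Gamma_1,R_1\vdash\Delta_1 & \Gamma_2,R_2\vdash\Delta_2}
\]
\[
\infer{\Gamma_1,\Gamma_2,R\mapsto E\vdash\Delta_1,\Delta_2}
      {\Gamma_1,R\vdash\Delta_1 & \Gamma_2\vdash E,\Delta_2}\qquad
\infer{\Gamma,R\Mapsto E\vdash\Ups,\Delta}
      {R\vdash\Ups & \Gamma\vdash E,\Delta}\qquad
\infer[\decide]{\vdash\Delta}{\Gamma\vdash\Delta}
\]
\[
\infer[\debit_1]{\Gamma,A\vdash\Delta}
      {\Gamma\vdash\debt A,\Delta & \delta(A)=+1}\qquad
\infer[\debit_2]{S\vdash\Ups}{\vdash\debt S,\Ups & \delta(S)=+2}
\]
\textsc{Identity and structural rules}
\[
\infer[\init]{E\vdash E}{}\qquad
\infer[\iou]{\vdash\debt A,A}{}\qquad
\infer{\Gamma\vdash\Delta,S}{\Gamma\vdash\Delta,S,S}\qquad
\infer{\Gamma\vdash\Delta,S}{\Gamma\vdash\Delta}
\]
\caption{The system \B{} of~\cite{miller}. In \decide, $\Gamma$ is a
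finite, non-empty collection of members of $\Rc$.}
\label{fig:B}
\end{figure*}

Fig.~\ref{fig:B} recalls \B. Expressions and rules are given by
\begin{align*}
E&::=A\mid\Zero\mid E+E\mid\One\mid E\times E\mid\Q x.E\\
R&::=A\mid\Zero\mid R+R\mid\One\mid R\times R\mid\Q x.R\\
 &\qquad\mid R\mapsto E\mid R\Mapsto E,
\end{align*}
where $A$ is an atom and the arrows bind less tightly than $+$ and
$\times$. We fix a set $\Rc$ of closed rules and a \emph{bias assignment}
$\delta$ from atoms to $\{-2,-1,+1,+2\}$. An atom is \emph{positive} or
\emph{negative} according to the sign of its bias. It is \emph{linear} if
its bias is $\pm1$ and \emph{classical} otherwise. A \emph{debt} has the
form $\debt A$, and we put $A^\perp=\debt A$ and $\debt A{}^\perp=A$. A
\emph{linear item} is a linear atom or any debt.

The letter $S$ denotes a classical atom. The following letters denote
finite multisets: $\Gamma$ of rules, $\Delta$ and $\Theta$ of expressions
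and debts, $\Ups$ of classical atoms, and $\Ac$ of linear items. A
\emph{border} multiset $\Bc$ has the form $\Ac,\Ups$, and $\vdash\Bc$ is a
\emph{border sequent}.

Terms occur only inside atoms, and substitution does not change the bias
of an atom. Each sequent has a signature of variables, which we leave
implicit. The right rule for $\Q$ adds the new variable $x$ to the
signature, and the left rule uses a term $t$ over the signature.

We measure proofs in two ways. The \emph{depth} of a proof is the largest
number of \decide{} rules on one branch. Its \emph{weight} is the sum of
the weights of its immediate subproofs, with two exceptions: the right
rule for $+$ takes the maximum, and \decide{} adds the number of rules
decided on. Thus the weight is at most the total number of decisions on
rules made in the proof.

\begin{prop}[Atomic initial rules]\label{prop:atomic}
Every \B-proof can be replaced by one of the same weight that uses
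\init{} only on atoms.
\end{prop}
\begin{pf}
As in~\cite{miller}, expand $E\vdash E$ by induction on $E$, using the
right rule for its main connective below the left rule. No \decide{} is
needed.
\end{pf}

\section{The two-phase inference system \Fs}

\begin{figure*}
\[
\infer[\iou]{\vdash\debt A,A,\Ups}{}\qquad
\infer[\decide]{\vdash\Bc}{\foc0R\vdash\Bc & R\in\Rc}\qquad
\infer{\foc m\One\vdash\Ups}{}\qquad
\infer{\foc mR_1+R_2\vdash\Bc}{\foc mR_i\vdash\Bc}\qquad
\infer{\foc m\Q x.R\vdash\Bc}{\foc mR[t/x]\vdash\Bc}
\]
\[
\infer{\foc mR_1\times R_2\vdash\Ac_1,\Ac_2,\Ups}
      {\foc{m_1}R_1\vdash\Ac_1,\Ups & \foc{m_2}R_2\vdash\Ac_2,\Ups}\quad
\infer{\foc mR\mapsto E\vdash\Ac_1,\Ac_2,\Ups}
      {\foc{m_1}R\vdash\Ac_1,\Ups & \vdash E\,\foc{m_2}\Ac_2,\Ups}\quad
\infer{\foc mR\Mapsto E\vdash\Ac,\Ups}
      {\foc2R\vdash\Ups & \vdash E\,\foc m\Ac,\Ups}
\]
\[
\infer[\initL]{\foc mA\vdash A,\Ups}{\delta(A)<0}\qquad
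\infer[\debit_1]{\foc mA\vdash\Bc}{\vdash\debt A,\Bc & \delta(A)=+1}\qquad
\infer[\debit_2]{\foc mS\vdash\Ups}{\vdash\debt S,\Ups & \delta(S)=+2}
\]
\[
\infer[\initR]{\vdash A\,\foc m\debt A,\Ups}{A\mbox{ is held at }m}\qquad
\infer[\release]{\vdash E\,\foc m\Bc}{\vdash E,\Bc & E\mbox{ is not held at }m}
\]
\caption{The two-phase systems. They also contain the right rules of
Fig.~\ref{fig:B} with $\Gamma$ empty. The mode $m_1$ is $m$ if $\Ac_2$ is
empty and $\max(m,1)$ otherwise. The mode $m_2$ depends on $\Ac_1$ in the
same way.}
\label{fig:F}
\end{figure*}

In Fig.~\ref{fig:F}, each focused sequent carries a mode
$m\in\{0,1,2\}$. Only atoms are ever held, and we obtain four systems by
saying which ones.
\[
\begin{array}{c|l}
 & A\mbox{ is held at }m\mbox{ when}\\\hline
\Fs & 0<\delta(A)\le 2-m\\
\F  & 0<\delta(A)\\
\Fo & \delta(A)=+1\mbox{ and }m<2\\
\Fz & \mbox{never}
\end{array}
\]
The systems \Fz{} and \Fo{} are tools for the completeness proof. In \F{}
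we also require $\delta(A)>0$ in \iou. With its idle modes erased, \F{} is
then Miller's system together with the evident quantifier rules. (He also
lets the $\Ac$ parts contain classical atoms. By
Proposition~\ref{prop:struct}(a), this does not affect provability.)

A \emph{left phase} is a \decide{} rule together with the focused sequents
above it. Its premises are those of its \release{} and \debit{} rules.
Applying right rules to them until only border sequents remain gives a
\emph{synthetic rule}.

The \emph{tails} of a rule are the right arguments of its arrows. Its
\emph{heads} are the atoms and occurrences of $\One$ outside its tails.
Heads and tails are called \emph{leaves}, and a leaf is \emph{guarded} if
it lies in the left argument of some $\Mapsto$. A left phase chooses
summands and terms, gives all classical atoms to every leaf that it
reaches, and distributes the linear items among those leaves. Any
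distribution is possible that gives nothing to the guarded leaves and fits
the inference used at each leaf. The mode of a leaf is
\begin{itemize}
\item $2$ if it is guarded,
\item $0$ if it is unguarded and no other leaf receives a linear item, and
\item $1$ otherwise.
\end{itemize}

\begin{prop}[Structural properties]\label{prop:struct}
The following hold in all four systems.

(a) A proof keeps its weight and depth when we enlarge the signature, add
classical atoms to its end-sequent, or erase a repeated classical atom
from it. This includes focused end-sequents.

(b) For each $\Delta$ there are border multisets $\Bc_1,\dots,\Bc_k$
($k\ge0$), over extensions of the signature, such that for all $\Theta$
and $w$, the sequent $\vdash\Theta,\Delta$ has a proof of weight at most
$w$ if and only if every $\vdash\Theta,\Bc_i$ does.
\end{prop}
\begin{pf}
For (a), rename eigenvariables and use induction. Classical atoms pass to
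all premises, and \initL{} and \iou{} need only one copy.

For (b), a non-border sequent $\vdash\Delta'$ can only be concluded by a
right rule. The usual induction therefore shows that each right rule is
invertible with no increase in weight. Apply right rules to $\Delta$ until
none applies, and let the $\Bc_i$ be the premises. Conversely, these rules
rebuild a proof whose weight is the maximum of the weights of the
premises.
\end{pf}

\begin{prop}[Soundness]\label{prop:sound}
A proof of $\vdash\Delta$ in any of the four systems gives a \B-proof of
the same weight. It uses \debit{} only if the given proof does.
\end{prop}
\begin{pf}
Erase the symbols $\Downarrow_m$. Then \release{} disappears, and
\initL{} and \initR{} become \init{} and \iou. Insert weakenings and
contractions for the atoms of $\Ups$.
\end{pf}

Completeness is proved in three steps, from \B{} to \Fz, then to \Fo, and
then to \Fs.

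\begin{prop}[Completeness of \Fz]\label{prop:F0}
If $\vdash\Delta$ has a \B-proof of weight $w$, then it has an \Fz-proof
of weight at most $w$.
\end{prop}
\begin{pf}
Modes play no role in \Fz, so we omit them. Write $\vdash^w\Delta$ or
$\foc{}R\vdash^w\Bc$ if that sequent has an \Fz-proof of weight at most
$w$. By Proposition~\ref{prop:struct}(a), the two premises of a left rule
need not have the same classical atoms. For example,
$\foc{}R_1\vdash^u\Bc$ and $\foc{}R_2\vdash^v\Bc'$ give
$\foc{}R_1\times R_2\vdash^{u+v}\Bc,\Bc'$.

Say that $\Theta$ \emph{answers} $R$ \emph{at cost} $c$ if, over every
extension of the signature and for all $u$ and $\Bc$,
\[
\foc{}R\vdash^u\Bc\quad\mbox{implies}\quad\vdash^{u+c}\Bc,\Theta.
\]
Let $\Xi$ be a \B-proof of $\Gamma\vdash\Delta$ of weight $w$, with
\init{} used only on atoms. We prove two claims by induction on the
height of $\Xi$.
\begin{itemize}
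\item[(i)] If $\Gamma$ is a single rule $R$ and $\Delta$ is a border
  multiset, then $\foc{}R\vdash^w\Delta$.
\item[(ii)] If $\Gamma=R_1,\dots,R_k$ and $\Theta_i$ answers $R_i$ at cost
  $c_i$ for each $i$, then
  $\vdash^{w+c_1+\dots+c_k}\Theta_1,\dots,\Theta_k,\Delta$.
\end{itemize}
The proposition is the case $k=0$ of (ii). In both claims, the structural
rules are handled by Proposition~\ref{prop:struct}(a).

For (i), the last rule cannot be a right rule, \decide, or \iou. An
\init{} becomes \initL{} if its atom is negative, and a \debit{} below an
\iou{} if it is positive. In any other left rule, each premise either
falls under (i) or has an empty left side and falls under (ii). Apply the
corresponding rule of \Fz, using \release{} on a tail.

For (ii), a right rule or \iou{} is simply copied. For \decide, note that
the empty multiset answers each member of $\Rc$ at cost $1$. For \init,
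$\debit_2$, and the left rule for $\One$, apply (i) to $\Xi$ and then use
the answer. An answer to $R_1+R_2$ answers $R_i$, and an answer to
$\Q x.R$ answers $R[t/x]$, at the same cost. This covers the left rules
for $+$ and $\Q$.

Four cases remain. Let $\Theta$ answer the principal rule at cost $c$, and
let $w_1,w_2$ be the weights of the premises. For a side context $\Gamma$
or $\Gamma_j$ of Fig.~\ref{fig:B}, write $\Phi$ or $\Phi_j$ for the union
of its answers, and $d$ or $d_j$ for their total cost.

\emph{The rule for $R_1\times R_2$.} Suppose $\foc{}R_1\vdash^u\Bc$. Then
$\Bc,\Theta$ answers $R_2$ at cost $u+c$, by the left rule for $\times$.
The induction hypothesis for the second premise gives
$\vdash^{u+c+w_2+d_2}\Bc,\Theta,\Phi_2,\Delta_2$. Hence
$\Theta,\Phi_2,\Delta_2$ answers $R_1$ at cost $c+w_2+d_2$. Now apply the
induction hypothesis to the first premise.

\emph{The rule for $R\mapsto E$.} The second premise gives
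$\vdash^{w_2+d_2}E,\Phi_2,\Delta_2$. Suppose $\foc{}R\vdash^u\Bc$, and let
$\Bc_i$ be the multisets that Proposition~\ref{prop:struct}(b) assigns to
$\Phi_2,\Delta_2$. For each $i$ we have $\vdash^{w_2+d_2}E,\Bc_i$, and so
$\foc{}R\mapsto E\vdash^{u+w_2+d_2}\Bc,\Bc_i$. Using the answer $\Theta$
and recombining the $\Bc_i$ gives
$\vdash^{u+w_2+d_2+c}\Bc,\Theta,\Phi_2,\Delta_2$. Hence
$\Theta,\Phi_2,\Delta_2$ answers $R$ at cost $c+w_2+d_2$, and we again
finish with the first premise.

\emph{The rule for $R\Mapsto E$.} By (i), $\foc{}R\vdash^{w_1}\Ups$. Let
the $\Bc_i$ be assigned to $\Phi,\Delta$. The second premise gives
$\vdash^{w_2+d}E,\Bc_i$, and so $\foc{}R\Mapsto E\vdash^{w+d}\Ups,\Bc_i$.
Use the answer $\Theta$ and recombine.

\emph{The rule $\debit_1$.} Let the $\Bc_i$ be assigned to $\Phi,\Delta$.
The premise gives $\vdash^{w+d}\debt A,\Bc_i$, and so
$\foc{}A\vdash^{w+d}\Bc_i$. Use the answer $\Theta$ and recombine.
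\end{pf}

The next proposition moves a proof to the places where its product is
used. The linear case controls weight, while the classical case controls
only depth.

\begin{prop}[Grafting]\label{prop:graft}
(a) Work in \Fz{} or \Fo. Let $\ell$ be an atom of bias $+1$ or, in \Fz{}
only, a debt. If $\vdash\ell,\Delta$ and $\vdash\ell^\perp,\Bc$ have
proofs of weights $u$ and $v$, then $\vdash\Delta,\Bc$ has a proof of
weight at most $u+v$.

(b) Work in \Fs, and let $\delta(S)=+2$. If $\vdash S,\Delta$ and
$\vdash\debt S,\Ups$ have proofs of depths $u$ and $v$, then
$\vdash\Delta,\Ups$ has a proof of depth at most $u+v$.
\end{prop}
\begin{pf}
(a) Write $\Bc=\Ac,\Ups$. Add $\Ups$ throughout the first proof and follow
the occurrence of $\ell$ upwards. The right rule for $+$ copies it. A left
phase sends it to exactly one unguarded leaf. By the hypothesis on $\ell$,
that leaf is not closed by \initL{} or \initR, so it uses $\debit_1$ or
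\release{} and passes $\ell$ on. The occurrence can end only at the right
rule for $\Zero$ or at \iou.

Replace all these occurrences by $\Ac$. Left phases remain correct, since
in \Fz{} and \Fo{} holding does not depend on how linear items are
distributed. An \iou{} on $\ell$ now has a conclusion of the form
$\vdash\Ac,\ell^\perp,\Ups,\Ups'$, and we place a weakening of the second
proof there. Since $\ell$ is copied only where weights are combined by a
maximum, induction shows that the weight grows by at most $v$.

(b) Add $\Ups$ throughout the first proof and delete the given occurrence
of $S$ from every sequent. No linear item moves, so no mode changes. As
$S$ is positive, the only rule that can become incorrect is an \iou{} on
$S$. Its conclusion is now $\vdash\debt S,\Ups,\Ups'$, and we place a
weakening of the second proof there. Each branch meets at most one such
graft.
\end{pf}

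\begin{prop}[Holding linear atoms]\label{prop:F1}
If $\vdash\Delta$ has an \Fz-proof of weight $w$, then it has an \Fo-proof
of weight at most $w$.
\end{prop}
\begin{pf}
We use induction on the proof. Right rules and \iou{} are copied. For a
left phase it suffices to prove the following. Suppose the phase is
correct for \Fo, except that it releases $r$ unguarded tails of bias $+1$.
If its premises have \Fo-proofs of weights $w_1,\dots,w_k$, then its
conclusion has an \Fo-proof of weight at most $1+\sum_iw_i$.

We use induction on $r$, the case $r=0$ being immediate. Let the first
premise $\vdash A,\Ac_1,\Ups$ come from one of the $r$ tails, and let the
conclusion be $\vdash\Ac_1,\Ac_2,\Ups$. Give that tail $\debt A$ in place
of $\Ac_1$ and close it by \initR. The new phase has conclusion
$\vdash\debt A,\Ac_2,\Ups$ and only $r-1$ exceptions. So this sequent has
an \Fo-proof of weight at most $1+\sum_{i>1}w_i$. Apply
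Proposition~\ref{prop:graft}(a) with $\ell=A$, and erase the second copy
of $\Ups$.
\end{pf}

\begin{prop}[Holding classical atoms]\label{prop:Fs}
If $\vdash\Delta$ has an \Fo-proof of weight $w$, then it has an \Fs-proof
of depth at most $w$.
\end{prop}
\begin{pf}
Again only left phases need attention. Let the phase have conclusion
$\vdash\Ac,\Ups$ and subproofs of weights $w_1,\dots,w_k$, so that
$w=1+\sum_iw_i$. By induction, its $i$th premise has an \Fs-proof of depth
at most $w_i$. If the phase is correct for \Fs, we are done.

Otherwise it releases a tail $S$ of bias $+2$ in mode $0$, since this is
the only point on which the two systems differ. That tail is unguarded and
receives all of $\Ac$. Let its premise $\vdash S,\Ac,\Ups$ be the first.
Give the tail $\debt S$ in place of $\Ac$ and close it by \initR. Every
other leaf keeps its context and now has mode at least $1$, where \Fo{}
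and \Fs{} agree. We thus have an \Fs-proof of $\vdash\debt S,\Ups$ of
depth at most $1+\sum_{i>1}w_i$. Apply Proposition~\ref{prop:graft}(b) and
erase the second copy of $\Ups$.
\end{pf}

Propositions~\ref{prop:sound}, \ref{prop:F0}, \ref{prop:F1}
and~\ref{prop:Fs} together give the main result.

\begin{thm}[Completeness of \Fs]\label{thm:main}
For every bias assignment and every set of rules, with or without
quantifiers, $\vdash\Delta$ is provable in \B{} if and only if it is
provable in \Fs. If it has a \B-proof of weight $w$, then it has an
\Fs-proof of depth at most $w$.
\end{thm}

\section{The optimality of \Fs}

\subsection{Depth and size}

Suppose that every synthetic rule has at most $b$ premises. By
Theorem~\ref{thm:main}, a border sequent with a \B-proof of weight $w$ has
an \Fs-proof with at most
\[
N(b,w)=1+b+\dots+b^{w-1}
\]
\decide{} rules. Neither bound can be lowered.

\begin{prop}[The bounds are attained]\label{prop:size}
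Let $b\ge1$ and $w\ge2$. There are a finite rule set, whose synthetic
rules have at most $b$ premises, and a border sequent with a \B-proof of
weight $w$ and $O(bw)$ inferences, such that every \Fs-proof of that
sequent has depth $w$ and exactly $N(b,w)$ \decide{} rules. The biases can
be chosen to be all $+2$, or all $-1$.
\end{prop}
\begin{pf}
Let $s_1,\dots,s_{w-1}$ have bias $+2$, and write $s^b$ for the product of
$b$ copies of $s$. Take the rules
\[
\One\mapsto s_1,\qquad s_i^b\mapsto s_{i+1}\ \ (1\le i<w-1),\qquad s_{w-1}^b.
\]
Using them once each, in this order, proves the empty sequent in \B. In
\Fs{} their heads accept no linear items, so every tail has mode $0$ and
is held. Hence only the last rule applies to the empty sequent, and only
the rule with tail $s_i$ applies to $\vdash\debt{s_i}$. The \decide{}
rules therefore form a full $b$-ary tree with $w$ levels.

Next let $a_1,\dots,a_w$ have bias $-1$, and let $U$ be the sum of $b$
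copies of $\One$. Take the rules $a_i\mapsto a_{i+1}\times U$ for $i<w$,
and $a_w\mapsto\Zero$. A \B-proof of $\vdash a_1$ can leave every $U$
untouched until $\Zero$ absorbs it. In \Fs, the only synthetic rule for
$\vdash a_i$ with $i<w$ has $b$ premises $\vdash a_{i+1}$. We get the same
tree.
\end{pf}

\subsection{Left phases}

A \emph{clause} is a rule with no $\Zero$, $+$ or $\Q$ outside its tails.
The \emph{clauses of} $R$ are the clauses obtained from $R$ by choosing
summands and instantiating quantifiers outside its tails. Each left phase
for $R$ works on one of them. The \emph{skeleton} of a clause replaces
each atomic leaf by its bias and each non-atomic tail by $*$. The
\emph{pattern} of a left phase is the skeleton of its clause, with a mark
on each leaf that receives a linear item. A pattern determines all modes,
and hence the inference that \Fs{} uses at each leaf.

Call a leaf \emph{receptive} if it is unguarded and is either a tail or a
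linear atom. Only receptive leaves can be marked. A clause with a guarded
head of bias $-1$ has no left phase, and we call it \emph{dead}. A clause
is \emph{tame} if it is dead or satisfies both of these conditions.
\begin{itemize}
\item[(T1)] No guarded tail is a positive atom.
\item[(T2)] If a tail is an atom of bias $+2$, then no other leaf is
  receptive.
\end{itemize}
A rule is tame if all its clauses are. In a left phase for a tame rule,
tails of bias $+1$ have mode at most $1$ and tails of bias $+2$ have mode
$0$. So \Fs{} holds every positive atomic tail of a tame rule.

\begin{thm}[Minimality of \Fs]\label{thm:minimal}
Let $\pi$ be the pattern of a left phase of \Fs. There are a clause $C$
with the skeleton of $\pi$, finitely many further clauses, all tame, and a
border sequent $\vdash\Bc_0$ provable from these rules, such that every
\Fs-proof of $\vdash\Bc_0$ ends in a left phase for $C$ with pattern
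$\pi$.

Moreover, $\vdash\Bc_0$ is unprovable in any system that holds all that
\Fs{} holds and, in the pattern $\pi$, also holds a positive atom that
\Fs{} releases.
\end{thm}
\begin{pf}
Ignore the heads $\One$. Call each other leaf an \initL, \initR, \debit{}
or \release{} leaf, after the inference used there in $\pi$. Form $C$ by
placing at each leaf $i$ a fresh atom $A_i$ of the required bias. At a
tail $*$, place $A_i\times\One$ with $\delta(A_i)=-1$.

Each marked leaf $i$ has a \emph{token} $\tau_i$. It is $A_i$ at an
\initL{} leaf, $\debt{A_i}$ at an \initR{} leaf, and a fresh atom of bias
$-1$ otherwise. Let $\Bc_0$ consist of the tokens and the atoms of the
classical \initL{} leaves. The further clauses are
\[
H_i=\begin{cases}
\tau_i\mapsto A_i&\mbox{for each \debit{} leaf $i$,}\\
A_i\times\tau_i&\mbox{for each \release{} leaf $i$,}
\end{cases}
\]
where $\tau_i$ is read as $\One$ if $i$ is unmarked. They are tame,
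because a \debit{} leaf of bias $+2$ is unmarked. To prove $\vdash\Bc_0$,
decide on $C$, send each token to its own leaf, and close the premise at
leaf $i$ with $H_i$. (If $i$ is a \release{} leaf and $A_i$ is positive,
this last step uses a \debit{} and \iou.)

Define the \emph{key} $\kappa_i$ to be $\debt{A_i}$ if $i$ is a \debit{}
leaf and $A_i$ if $i$ is a tail. This is the item that leaf $i$ adds to its
premise, when it has one. No key belongs to $\Bc_0$. The clause $H_i$ can
be used only when $\kappa_i$ is present, unless $i$ is a \release{} leaf
with $A_i$ positive. In that case $H_i$ has one premise, and the only item
it adds is $\debt{A_i}$. Now fix an \Fs-proof of $\vdash\Bc_0$.

\emph{The last rule decides on $C$.} It is not \iou, since $\Bc_0$
contains no complementary pair. Suppose it decides on $H_i$. Then $i$ is a
\release{} leaf and $A_i$ is positive. If $i$ is unguarded, then
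$\delta(A_i)=+2$ and $i$ has mode $1$ in $\pi$. So $\Bc_0$ contains the
token of another leaf, which $H_i$ cannot accept. If $i$ is guarded, the
premise of $H_i$ contains $\debt{A_i}$ but not $A_i$. Such a sequent is
not an instance of \iou. Any left phase sends its debt $\debt{A_i}$ to an
unguarded leaf, whereas $A_i$ occurs in a tail only at the guarded leaf
$i$. So the debt passes to another border sequent that lacks $A_i$. This
gives an infinite branch, which is impossible.

\emph{The last phase sends each token to its own leaf.} Suppose that leaf
$j$ does not receive $\tau_j$. Then $j$ is not an \initL{} leaf, so it has
a key. Call a border sequent of the proof \emph{stuck} if it contains
neither $\tau_j$, nor $\kappa_j^\perp$, nor any $\kappa_i$ with $i\ne j$.
The item $\kappa_j^\perp$ either equals $\tau_j$ or is absent from
$\Bc_0$. So leaf $j$ is not closed by \initR, and it leads to a stuck
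sequent.

Every debt in the proof has the form $\debt{A_i}$ for a leaf $i$ with a
key. Hence every complementary pair has the form
$\kappa_i,\kappa_i^\perp$, and no stuck sequent is an instance of \iou.
Consider the rule decided on at a stuck sequent.
\begin{itemize}
\item If it is $C$, then leaf $j$ again cannot use \initR, and it leads to
  a stuck sequent.
\item It is not $H_j$, which needs $\tau_j$.
\item If it is $H_i$ with $i\ne j$, then $\kappa_i$ is absent, so $i$ is a
  \release{} leaf with $A_i$ positive. The premise adds only
  $\debt{A_i}$, so it is stuck.
\end{itemize}
We again get an infinite branch. Thus every token goes to its own leaf,
and the last phase has pattern $\pi$.

Finally, take a proof of $\vdash\Bc_0$ in a system of the kind described
in the statement. Wherever it uses \initR{} on an atom that \Fs{} does not
hold, use \release{} and \iou{} instead. The result is an \Fs-proof, so
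its last phase is for $C$ and has pattern $\pi$. The original proof
therefore closed some \release{} leaf $i$ of this phase by \initR. But
$\debt{A_i}\notin\Bc_0$.
\end{pf}

\section{Applications of \Fs}

\subsection{The rule shapes for which \F{} is complete}

If $A$ is negative, then $\vdash\debt A,A$ is an instance of \iou{} in
\B{} but not in \F. No inference creates such debts, so we exclude them
from end-sequents in this subsection.

\begin{thm}[The range of \F]\label{thm:tame}
(a) If every rule is tame, then \F{} and \Fs{} have the same proofs. So
Theorem~\ref{thm:main} holds for \F, with the same bound. This includes
the case in which all atoms are negative.

(b) For every skeleton that is not tame, \F{} is incomplete for some
finite rule set consisting of one clause with that skeleton and otherwise
of tame clauses.
\end{thm}
\begin{pf}
For (a), we have seen that on tame rules \Fs{} holds exactly the positive
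atoms, as \F{} does. All debts are on positive atoms, so the extra
condition on \iou{} is met.

For (b), mark every receptive leaf. Since the skeleton is not dead, this
is the pattern of a left phase of \Fs. Indeed, each marked head of bias
$-1$ can be given its atom, each held tail is unguarded and can be given
its debt, and each other marked leaf accepts any linear item. If (T1)
fails, a positive atomic tail has mode $2$. If (T2) fails, a tail of bias
$+2$ has mode at least $1$. In both cases \Fs{} releases an atom that \F{}
holds, and Theorem~\ref{thm:minimal} applies.
\end{pf}

\subsection{Individual rule sets}

A particular rule set that is not tame may still be handled completely by
\F, if its other rules make up for the loss. This cannot be recognized
effectively.

\begin{thm}\label{thm:pi2}
The following problem is $\Pi^0_2$-complete. Given a finite set of atoms,
a bias assignment, and a finite set of quantifier-free rules over these
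atoms, is every debt-free sequent $\vdash\Delta$ that is provable in \B{}
also provable in \F?
\end{thm}
\begin{pf}
Provability in both systems is recursively enumerable, so the problem is
in $\Pi^0_2$. For hardness we use the $\Pi^0_2$-completeness of
totality~\cite{rogers}, in this form: does a given register machine $M$
halt from its start state $q_0$ for all initial register contents? We
encode $M$ as in~\cite{lmss}.

Take an atom for each state $q$, and atoms $c_i$ and $z_i$ for each
register $i$, all of bias $-1$. The states and the $z_i$ are the
\emph{control} atoms. An increment of register $i$ is the rule
$q\mapsto q'\times c_i$. A decrement with a zero test is the pair
$q\times c_i\mapsto q'$ and $q\mapsto q''+z_i$. Add the rules $z_i$, the
rules $z_i\times c_j\mapsto z_i$ for $j\ne i$, and $q_h\mapsto\Zero$ for
the halting state $q_h$. Add $p\times p'\mapsto\Zero$ for all control
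atoms $p,p'$, equal or not. Finally, take an atom $s$ of bias $+2$ and the
rules
\[
q_0\mapsto s\qquad\mbox{and}\qquad s\mapsto\Zero.
\]
These two rules prove in \B{} every sequent that contains $q_0$.

Let $K$ be a multiset of atoms $c_i$, read as register contents. In \F,
neither rule for $s$ helps to prove $\vdash p,K$ for a control atom $p$.
The first needs a debt. The second has the premise $\vdash\debt s$, to
which only the same rule applies, with the same premise. Induction on
proofs and on computations now shows that \F{} proves $\vdash z_i,K$
exactly when $c_i\notin K$, and proves $\vdash q,K$ exactly when $M$ halts
from $(q,K)$. So if \F{} is complete, then $M$ is total.

Conversely, let $M$ be total. Then \F{} proves every debt-free border
sequent that contains $q_0$. It uses $s\mapsto\Zero$ if $s$ is present, a
rule $p\times p'\mapsto\Zero$ if a second control atom is present, and the
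computation of $M$ otherwise. Now take an \Fs-proof of a debt-free
sequent. Its only rule that is not tame is $q_0\mapsto s$. Debts arise
only in premises $\vdash\debt s,\Ups$, and no control atom occurs above
those. So each decision on $q_0\mapsto s$ has a debt-free conclusion
containing $q_0$. Replacing the lowest such subproofs by \F-proofs gives an
\F-proof.
\end{pf}

\subsection{Changing signs}

Proposition~5 of~\cite{miller} asserts that the \debit{} rules can always
be eliminated from \B. This also needs a hypothesis. Take the rules
$a\Mapsto\Zero$ and $\One\mapsto a$. If $\delta(a)=+1$, the empty sequent
is provable: decide on the first rule, use $\debit_1$, and pay the debt
with the second. A proof without \debit{} would also be a proof for
$\delta(a)=-1$. But then the first rule is dead and the second only adds
copies of $a$, contradicting Theorem~\ref{thm:main}. Guarded heads of bias
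$+1$ are the only obstacle.

\begin{prop}[Independence of signs]\label{prop:signs}
Suppose that no rule has a guarded head of bias $+1$, and that
$\vdash\Delta$ has a \B-proof of weight $w$. Then it has a \B-proof of
weight at most $w$ without \debit. Hence it has an \Fs-proof of depth at
most $w$ under every bias assignment $\delta'$ with $|\delta'|=|\delta|$.
\end{prop}
\begin{pf}
Start from the \Fz-proof given by Proposition~\ref{prop:F0}. We turn it
into an \Fz-proof for the assignment $-|\delta|$ without increasing its
weight. As in Proposition~\ref{prop:F1}, we use induction on the proof
and, within a left phase, on the number of \debit{} leaves.

A $\debit_1$ leaf is unguarded by hypothesis. Give it its atom $A$ in
place of its linear items. For a $\debit_2$ leaf, add its atom $A$ to the
classical part of the phase and of its premises. In both cases close the
leaf by \initL. The inner induction hypothesis proves the new conclusion,
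which contains $A$. Proposition~\ref{prop:graft}(a), with $\ell=\debt A$,
combines this with the old premise of the leaf. After erasing repeated
classical atoms, we have the old conclusion within the old weight.

Proposition~\ref{prop:sound} now gives a \B-proof without \debit. Such a
proof is correct for $\delta'$, and Theorem~\ref{thm:main} applies.
\end{pf}

\subsection{Classical and intuitionistic logic}

In~\cite{miller}, a hypothesis $A$ is encoded by the atom $\lft A$ and a
goal $A$ by $\rght A$. Both logics are specified by all instances of
\[
\begin{array}{ll}
(\lft{A\supset B}\mapsto\rght A)\Mapsto\lft B &
(\One\mapsto\rght A)\Mapsto\lft A\\
\rght{A\supset B}\mapsto\lft A\times\rght B & \lft A\times\rght A\\
\lft{A_1\wedge A_2}\mapsto\lft{A_i} & \rght{A\wedge B}\mapsto\rght A+\rght B\\
\rght{A_1\vee A_2}\mapsto\rght{A_i} & \lft{A\vee B}\mapsto\lft A+\lft B\\
\lft\bot\mapsto\Zero & \rght\top\mapsto\Zero.
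\end{array}
\]
The biases proposed there are $\pm2$ for $\lft\cdot$, together with $\pm2$
for $\rght\cdot$ in classical logic and $\pm1$ in intuitionistic logic.

If $\rght\cdot$ is negative, then all these rules are tame. By
Theorem~\ref{thm:tame}, the use of \F{} for Miller's sequent calculus and
natural deduction encodings is therefore justified. The other four
assignments behave differently.

\begin{prop}[\F{} misses modus ponens]
Let $\delta(\lft\cdot)=\pm2$ and $\delta(\rght\cdot)>0$, and let $p,q$ be
distinct propositional variables. Then
$\vdash\lft p,\lft{p\supset q},\rght q$ is provable in \B{} but not in \F.
\end{prop}
\begin{pf}
In \B, decide on $(\lft{p\supset q}\mapsto\rght p)\Mapsto\lft q$. The
sequents that remain, $\vdash\rght p,\lft p$ and $\vdash\lft q,\rght q$,
follow from instances of $\lft A\times\rght A$.

In \F, the two rules in the first row have no left phase, since their
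guarded tail is held and can receive no debt. Let $v$ be a Boolean
valuation that makes $p$ true, $q$ false, and \emph{every} implication
true, and that treats $\wedge,\vee,\top,\bot$ as usual. Read $\rght A$ as
$v(A)$, and $\lft A$ as its negation. Read $\Zero,\One,+,\times$ as true,
false, and, or. Read a debt as a negation and $R\mapsto E$ as ``$E$
implies $R$''. A sequent says that its left side, if any, implies the
disjunction of its right side. All the remaining rules are true under this
reading, and the inferences of \F{} for them preserve truth. The given
sequent is false.
\end{pf}

Since no guarded head in this specification is linear,
Proposition~\ref{prop:signs} shows that in \Fs{} all four choices of signs
give the same provable sequents, for each of the two logics.

\section{Related work}

The systems \B{} and \F, their quantifier syntax, and the specification
above are due to Miller~\cite{miller}. To our knowledge, the failure of
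their equivalence has not been noted before. The four biases go back to
Liang and Miller~\cite{lku}, and the use of polarity to obtain several
proof systems from one specification to Nigam and Miller~\cite{nigam}.
Apart from its bound, Proposition~\ref{prop:F0} is a focusing theorem of
the kind proved by Andreoli~\cite{andreoli}; other proofs of such theorems
are given in~\cite{saurin,simmons}. Our notion of answer adapts the
orthogonality used in Okada's phase-semantic proof of cut
elimination~\cite{okada}, and weight counts decisions in a slice in the
sense of Girard~\cite{girard}. Das~\cite{das} uses the number of phases on
a branch as a complexity measure for focused proofs.

The effect of polarity on forward and backward chaining, including
exponential differences in proof size, is well
known~\cite{cpp,ljf,miller}. The first example in
Proposition~\ref{prop:size} is of that familiar kind, and its purpose here
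is to match the upper bound exactly. Farooque and
Graham-Lengrand~\cite{farooque} fix the polarity of literals during
search. In \Fs, by contrast, biases stay fixed, and the position of an
occurrence within a left phase determines whether it is held.

\section{Conclusion}

In PSF, a rule that produces a positive atom can be postponed until the
atom is wanted, except under a guard or when it would trade linear
resources for a classical atom. The system \Fs{} makes exactly these two
exceptions. It is complete for all biases and rules, its proofs are no
deeper than the weight of the corresponding basic proofs, and each of its
patterns of left phase is needed. On tame rules it coincides with \F, so
the synthetic rules already derived from such specifications are
unchanged.

\begin{thebibliography}{15}
\bibitem{andreoli} J.-M. Andreoli, ``Logic programming with focusing
proofs in linear logic,'' \emph{J. Logic Comput.} 2(3), 297--347, 1992.
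\bibitem{miller} D. Miller, ``A system of inference based on proof search:
an extended abstract,'' \emph{LICS}, 2023. Revised version,
arXiv:2307.12704.
\bibitem{rogers} H. Rogers, \emph{Theory of Recursive Functions and
Effective Computability}. McGraw-Hill, 1967.
\bibitem{lmss} P. Lincoln, J. Mitchell, A. Scedrov, and N. Shankar,
``Decision problems for propositional linear logic,'' \emph{Ann. Pure
Appl. Logic} 56, 239--311, 1992.
\bibitem{lku} C. Liang and D. Miller, ``A focused approach to combining
logics,'' \emph{Ann. Pure Appl. Logic} 162(9), 679--697, 2011.
\bibitem{nigam} V. Nigam and D. Miller, ``A framework for proof systems,''
\emph{J. Autom. Reasoning} 45(2), 157--188, 2010.
\bibitem{saurin} D. Miller and A. Saurin, ``From proofs to focused proofs:
a modular proof of focalization in linear logic,'' \emph{CSL}, 2007.
\bibitem{simmons} R. J. Simmons, ``Structural focalization,'' \emph{ACM
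Trans. Comput. Logic} 15(3), 2014.
\bibitem{okada} M. Okada, ``A uniform semantic proof for cut-elimination
and completeness of various first and higher order logics,''
\emph{Theoret. Comput. Sci.} 281, 471--498, 2002.
\bibitem{girard} J.-Y. Girard, ``Linear logic,'' \emph{Theoret. Comput.
Sci.} 50, 1--102, 1987.
\bibitem{das} A. Das, ``From QBFs to MALL and back via focussing,''
arXiv:1906.03611, 2019.
\bibitem{cpp} K. Chaudhuri, F. Pfenning, and G. Price, ``A logical
characterization of forward and backward chaining in the inverse method,''
\emph{J. Autom. Reasoning} 40, 133--177, 2008.
\bibitem{ljf} C. Liang and D. Miller, ``Focusing and polarization in
linear, intuitionistic, and classical logics,'' \emph{Theoret. Comput.
Sci.} 410(46), 4747--4768, 2009.
\bibitem{farooque} M. Farooque and S. Graham-Lengrand, ``Sequent calculi
with procedure calls,'' arXiv:1304.6279, 2013.
\end{thebibliography}
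\end{document}
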